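\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title[Maximizers for Sobolev-Strichartz inequalities]
{A short proof of the existence of maximizers for Sobolev-Strichartz inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B45, 42B10, 49J45}
\keywords{Strichartz estimates, maximizers, maximizing sequences}

\begin{abstract}
We give an elementary proof of the theorem of Fanelli, Vega and Visciglia on
the existence of maximizers for Sobolev-Strichartz inequalities. It consists in
cutting a maximizing sequence at its median frequency and using twice the
identity $a+b=\max\{a,b\}+\min\{a,b\}$. It needs no profile decomposition,
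refined Sobolev inequality, Rellich theorem or Brezis-Lieb lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much work in the last two decades has gone into deciding whether the best
constant in a Strichartz inequality is attained. A \emph{maximizer} for a
bounded linear operator $T$ between Banach spaces is a unit vector $f_0$ with
$\|Tf_0\|=\|T\|$. A \emph{maximizing sequence} is a sequence of unit vectors
$f_j$ with $\|Tf_j\|\to\|T\|$. In this note $T$ is the solution operator of the
system
\begin{equation}\label{eq:system}
  i\partial_tu+h(D)u=0,\qquad u(0,x)=f(x),
\end{equation}
where $u:\R^{1+d}\to\C^n$ and $h(D)$ is the Fourier multiplier associated with
an $n\times n$ matrix $h(\xi)$.

For $0<s<\frac d2$, let $\dot H^s$ be the Hilbert space of $\C^n$-valued
tempered distributions with $\hat f\in L^1_{\rm loc}$ and
\begin{equation*}
  \|f\|_{\dot H^s}^2=\int_{\R^d}|\xi|^{2s}|\hat f(\xi)|_2^2\,d\xi<\infty,
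\end{equation*}
where $|\cdot|_2$ is the Euclidean norm. The spaces $L^p_tL^q_x$ and
$L^r_{t,x}=L^r_tL^r_x$ are built on an \emph{arbitrary} norm $|\cdot|$ on
$\C^n$, fixed from now on. As in \cite{FVV2}, we assume:
\begin{itemize}
  \item[(H1)] for some $0<s<\frac d2$, problem \eqref{eq:system} is globally
  well-posed in $\dot H^s$, with solution $u=e^{ith(D)}f$;
  \item[(H2)] $\|e^{ith(D)}f\|_{\dot H^s}=\|f\|_{\dot H^s}$ for all $t\in\R$
  and $f\in\dot H^s$.
\end{itemize}
We also assume that, for some $k>0$,
\begin{equation}\label{eq:hom}
  h(\lambda\xi)=\lambda^kh(\xi),\qquad\lambda>0.
\end{equation}
The dilations and the space-time translations
\begin{equation}\label{eq:sym}
  f\mapsto\lambda^{\frac d2-s}f(\lambda\,\cdot),
  \qquad
  f\mapsto\big(e^{it_0h(D)}f\big)(\cdot+x_0)
\end{equation}
are isometries of $\dot H^s$. They turn $u(t,x)$ into
$\lambda^{\frac d2-s}u(\lambda^kt,\lambda x)$ and $u(t+t_0,x+x_0)$
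respectively, so they preserve $\|u\|_{L^r_{t,x}}$ for
\begin{equation}\label{eq:r}
  r=\frac{2(k+d)}{d-2s}>2.
\end{equation}
Suppose now that we have a Strichartz estimate
\begin{equation}\label{eq:stri}
  \big\|e^{ith(D)}f\big\|_{L^p_tL^q_x}\leq C\|f\|_{\dot H^s}
  \qquad\text{for some }2\leq p<q\leq\infty.
\end{equation}
Dilating $f$ shows that $\frac kp+\frac dq=\frac d2-s$, which can be rewritten
as
\begin{equation*}
  r=p+2^*\theta,\qquad\text{where}\quad
  2^*=\frac{2d}{d-2s}>2,\qquad\theta=1-\frac pq>0.
\end{equation*}
H\"older's inequality in $x$, with exponents $q/p$ and $1/\theta$, therefore
gives
\begin{equation}\label{eq:holder}
  \|W\|_{L^r_{t,x}}^r\leq\|W\|_{L^p_tL^q_x}^p\,
  \sup_{t\in\R}\Big(\int_{\R^d}W(t,x)^{2^*}dx\Big)^\theta
\end{equation}
for every measurable $W\geq0$. By (H2), \eqref{eq:stri}, \eqref{eq:holder} and
the Sobolev inequality $\|f\|_{L^{2^*}}\leq C\|f\|_{\dot H^s}$, the constant
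\begin{equation}\label{eq:M}
  M:=\sup_{\|f\|_{\dot H^s}=1}\big\|e^{ith(D)}f\big\|_{L^r_{t,x}}
\end{equation}
is finite. It is positive by (H2).

The first results on maximizers dealt with one propagator at a time. Kunze
\cite{K} proved existence for the one-dimensional Schr\"odinger flow with $L^2$
data, and Foschi \cite{F} found the maximizers for the Schr\"odinger and wave
equations in low dimensions. Shao \cite{S} and Bulut \cite{B} treated mixed
norms for these two equations by means of profile decompositions. Fanelli, Vega
and Visciglia \cite[Theorem 1.1]{FVV2} then proved the following general
theorem. Its last assertion is contained in their proof.

\begin{thm}\label{thm:main}
Assume {\rm(H1)}, {\rm(H2)}, \eqref{eq:hom} and \eqref{eq:stri}, and let $r$
and $M$ be given by \eqref{eq:r} and \eqref{eq:M}. Then there is
$f_0\in\dot H^s$ with
\begin{equation*}
  \|f_0\|_{\dot H^s}=1,\qquad\big\|e^{ith(D)}f_0\big\|_{L^r_{t,x}}=M.
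\end{equation*}
Moreover, up to the symmetries \eqref{eq:sym}, every maximizing sequence has a
subsequence that converges in $\dot H^s$ to a maximizer.
\end{thm}

Our purpose is to give a simpler proof. The one in \cite{FVV2} rests on three
tools:
\begin{itemize}
  \item G\'erard's description \cite{G} of the defect of compactness of the
  Sobolev embedding, which gives a non-zero weak limit;
  \item Rellich's theorem and a diagonal extraction, which give convergence of
  the solutions almost everywhere;
  \item the Brezis-Lieb lemma \cite{BL}, which gives strong convergence through
  a Hilbert space version \cite{FVV1} of Lieb's missing mass argument \cite{L}.
\end{itemize}
Fanelli and Visciglia \cite{FV} later developed this approach into a profile
decomposition. The shortest earlier route known to us keeps the same scheme but
obtains the non-zero weak limit directly from the refined Sobolev inequality of
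G\'erard, Meyer and Oru \cite{GMO}; see the expositions of this method by Frank
\cite{Fr} and Sabin \cite{Sa}.

The proof below needs none of these tools. Once $M$ is known to be finite, it
uses only H\"older's inequality, Plancherel's theorem, dominated convergence
and weak compactness in Hilbert space. The idea is to choose the scale in
advance, so that half of $\|f_j\|_{\dot H^s}^2$ lies at frequencies
$|\xi|\leq1$. If the evolution of this half were uniformly small, it would
barely overlap the evolution of the other half. Their sum would then have norm
at most $2^{\frac1r-\frac12}M+o(1)$, which is too little. So the low-frequency
half is large at some point, and this gives a non-zero weak limit. The same
overlap estimate then shows that the limit carries all the mass.

\begin{remark}\label{rem:credit}
Several ingredients have well-known antecedents. Fixing the scale by
prescribing the mass in a unit ball is a device of Lions \cite{Li}, who used it
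in physical space. Dietze and Nam \cite{DN} simplified Lions' method and proved
compactness of optimizing sequences for the Sobolev inequality with no refined
inequality; theirs is the work closest in spirit to ours. Weak interaction
between frequency pieces is played against maximality in \cite{K} and
\cite{CS}. Estimating low frequencies in $L^\infty$ and high frequencies in
$L^2$ is the starting point of the proof of the Sobolev inequality by Chemin
and Xu \cite{CX}, and of the proof of its refinement presented in \cite{Fr}.
Point values are used to detect a weak limit of band-limited data in
\cite{FVV1}. Measuring overlap by the norm of a minimum is standard in Banach
lattices (see \cite{DOT}), and the final convexity step is Lieb's \cite{L}.
What is new, to our knowledge, is that a single cut at the median frequency
suffices, and that one estimate then serves for both parts of the proof.
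\end{remark}

\begin{example}[Wave, Dirac and hyperbolic Schr\"odinger flows]
As shown in \cite{FVV2}, the theorem applies to $e^{it|D|}$ for $d\geq2$ and to
the massless Dirac flow for $d=3$, with $k=1$ and $\frac12<s<\frac d2$. It also
applies to the hyperbolic Schr\"odinger flows for $d\geq2$, with $k=2$ and
$0<s<\frac d2$.
\end{example}

Section \ref{sec:proof} contains the proof. It ends with two remarks that
extend the argument to the second theorem of \cite{FVV2} and to mixed norms.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We write $Tf(t,x)=e^{ith(D)}f(x)$, $\|f\|=\|f\|_{\dot H^s}$,
$\|u\|_r=\|u\|_{L^r_{t,x}}$ and $a\wedge b=\min\{a,b\}$. For $N>0$, let $P_N$
and $Q_N$ be the Fourier multipliers with symbols
$\mathbf 1_{\{|\xi|\leq N\}}$ and $\mathbf 1_{\{|\xi|>N\}}$. They are
complementary orthogonal projections of $\dot H^s$ that commute with the flow.
Constants $C$ depend only on the data in the hypotheses of the theorem.

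We need two elementary facts. The first bounds a sum of two solutions in terms
of their overlap.

\begin{prop}\label{prop:split}
For all $f,g\in\dot H^s$,
\begin{equation}\label{eq:split}
  \|T(f+g)\|_r\leq M\big(\|f\|^r+\|g\|^r\big)^{1/r}
  +\big\|\,|Tf|\wedge|Tg|\,\big\|_r.
\end{equation}
\end{prop}

\begin{proof}
For $a,b\geq0$ we have
$a+b=\max\{a,b\}+a\wedge b\leq(a^r+b^r)^{1/r}+a\wedge b$. Apply this to
$a=|Tf|$ and $b=|Tg|$, take $L^r$ norms and use \eqref{eq:M}.
\end{proof}

The second controls the low and the high frequencies.

\begin{prop}\label{prop:freq}
Let $K,N>0$.
\begin{itemize}
  \item[(i)] For every $(t,x)\in\R^{1+d}$, the linear map
  $f\mapsto TP_Nf(t,x)$ from $\dot H^s$ to $\C^n$ has norm at most
  $CN^{\frac d2-s}$. In particular, it is weakly continuous.
  \item[(ii)] If $\|f\|\leq2$, then
  \begin{equation}\label{eq:high}
    \big\|\,K\wedge|TQ_Nf|\,\big\|_r
    \leq C\big(K^{2^*-2}N^{-2s}\big)^{\theta/r}.
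  \end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(i) The function $TP_Nf$ is defined at every point by
\begin{equation*}
  TP_Nf(t,x)=(2\pi)^{-d/2}\int_{|\xi|\leq N}
  e^{ix\cdot\xi}e^{ith(\xi)}\hat f(\xi)\,d\xi.
\end{equation*}
Use the Cauchy-Schwarz inequality, (H2) and
$\int_{|\xi|\leq N}|\xi|^{-2s}d\xi=CN^{d-2s}$.

(ii) Let $W=K\wedge|TQ_Nf|$. Then $\|W\|_{L^p_tL^q_x}\leq C$ by
\eqref{eq:stri}. For every $t$, Plancherel's theorem and (H2) give
\begin{equation*}
  \int W^{2^*}dx\leq K^{2^*-2}\int|TQ_Nf|^2\,dx\leq CK^{2^*-2}N^{-2s}.
\end{equation*}
Insert these two bounds in \eqref{eq:holder}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $(f_j)$ be a maximizing sequence. The function $N\mapsto\|P_Nf_j\|^2$ is
continuous on $(0,\infty)$, with limits $0$ and $1$ at the endpoints. After
dilating each $f_j$ we may therefore assume that
\begin{equation*}
  \|P_1f_j\|^2=\|Q_1f_j\|^2=\tfrac12.
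\end{equation*}

\smallskip
\noindent\emph{Step 1: a non-zero weak limit.}
Let $K_j=\sup_{t,x}|TP_1f_j(t,x)|$, which is finite by Proposition
\ref{prop:freq}(i). Apply \eqref{eq:split} to $f_j=P_1f_j+Q_1f_j$, and then
\eqref{eq:high} with $K=K_j$ and $N=1$:
\begin{equation}\label{eq:median}
  \|Tf_j\|_r\leq2^{\frac1r-\frac12}M+CK_j^{(2^*-2)\theta/r}.
\end{equation}
The left side tends to $M>2^{\frac1r-\frac12}M$, so $\liminf K_j>0$. After a
space-time translation of each $f_j$ we may assume that
$|TP_1f_j(0,0)|\geq K_j/2$. Pass to a subsequence with $f_j\rightharpoonup f_0$
in $\dot H^s$. By Proposition \ref{prop:freq}(i) we have $TP_1f_0(0,0)\neq0$,
and hence
\begin{equation*}
  \alpha:=\|f_0\|^2\in(0,1].
\end{equation*}

\smallskip
\noindent\emph{Step 2: strong convergence.}
Let $g_j=f_j-f_0$, so that $g_j\rightharpoonup0$, $\|g_j\|\leq2$ and
$\|g_j\|^2\to1-\alpha$. Put $F=|Tf_0|\in L^r_{t,x}$. For all $K,N>0$,
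\begin{align*}
  F\wedge|Tg_j|
  &\leq F\wedge|TP_Ng_j|+F\wedge|TQ_Ng_j|\\
  &\leq F\wedge|TP_Ng_j|+K\wedge|TQ_Ng_j|+(F-K)_+.
\end{align*}
The first term on the right is dominated by $F$ and tends to zero pointwise, by
Proposition \ref{prop:freq}(i). Hence it tends to zero in $L^r_{t,x}$, and
\eqref{eq:high} gives
\begin{equation*}
  \limsup_{j\to\infty}\big\|\,F\wedge|Tg_j|\,\big\|_r
  \leq C\big(K^{2^*-2}N^{-2s}\big)^{\theta/r}+\|(F-K)_+\|_r.
\end{equation*}
Letting $N\to\infty$ and then $K\to\infty$ shows that the left side is zero.
Now apply \eqref{eq:split} to $f_j=f_0+g_j$ and let $j\to\infty$. This yields
\begin{equation*}
  1\leq\alpha^{r/2}+(1-\alpha)^{r/2}.
\end{equation*}
Since $r>2$, this is false for $0<\alpha<1$, so $\alpha=1$. Thus $f_j\to f_0$
in $\dot H^s$, and consequently $\|f_0\|=1$ and $\|Tf_0\|_r=M$. \qed

\begin{remark}
G\'erard's theorem yields a non-zero weak limit as soon as
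$\liminf\|Tf_j\|_r>0$. Inequality \eqref{eq:median} does so only above the
threshold $2^{\frac1r-\frac12}M$. This weaker statement is all that a
maximizing sequence requires, and it is the reason why no summation over scales
appears.
\end{remark}

\begin{remark}[One component]
Theorem 1.2 of \cite{FVV2}, which covers the second order wave equation,
concerns a single component $u_\ell$ of the solution. There the flow is unitary
on $\dot H^{s_1}\times\dots\times\dot H^{s_n}$ with $0<s_\ell<\frac d2$,
estimate \eqref{eq:stri} is assumed for $u_\ell$ only, and \eqref{eq:hom} is
replaced by the invariance of \eqref{eq:system} under
$(u_i)_i\mapsto(\lambda^{\frac d2-s_i}u_i(\lambda t,\lambda x))_i$. The
projections $P_N$ are still orthogonal, and
$\|u_\ell(t)\|_{\dot H^{s_\ell}}\leq\|f\|$, where $\|f\|$ is now the norm of
the product space. So the proof above applies as written, with $Tf=u_\ell$,
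$s=s_\ell$ and $k=1$.
\end{remark}

\begin{remark}[Mixed norms]
The proof also works with $L^r_{t,x}$ replaced by $X=L^a_tL^b_x$, where
$p<a<\infty$ and $\frac ka+\frac db=\frac d2-s$. Both exponents lie in
$(2,\infty)$, so dominated convergence holds in $X$ and $m=a\wedge b>2$. The
triangle inequality in $L^{a/m}_tL^{b/m}_x$ gives
$\|\max\{F,G\}\|_X^m\leq\|F\|_X^m+\|G\|_X^m$ for $F,G\geq0$. Hence
\eqref{eq:split} holds in $X$, with $(\|f\|^m+\|g\|^m)^{1/m}$ on the right.
Finally, H\"older's inequality
\begin{equation*}
  \|W\|_X\leq\|W\|_{L^p_tL^q_x}^{p/a}\,\|W\|_{L^\infty_tL^{2^*}_x}^{1-p/a}
\end{equation*}
gives \eqref{eq:high} in $X$, with the positive exponent $(1-p/a)/2^*$ in place
of $\theta/r$.
\end{remark}

\end{document}
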